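\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\mypar}[1]{\noindent{\sffamily\bfseries #1.}~}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{\operatorname{load}}
\newcommand{\pin}{\operatorname{pin}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\lost}{\operatorname{lost}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Settle}{\textsc{Settle}}

\title{A Dynamic Algorithm for Densest Subhypergraphs\\ at High Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic densest subhypergraph problem, a weighted hypergraph of rank $r$ undergoes hyperedge insertions and deletions, and a vertex set of nearly maximum density must be available at all times. Bera et al.~\cite{BBCG22} gave a randomized $(1+\eps)$-approximation with worst-case update time $O(r^2\eps^{-7}\log^3 n\log^2 m)$ on $n$ vertices and $m$ hyperedges. They asked whether the dependence on $\eps$ can be improved. Later work reached $\eps^{-4}$ for unweighted inputs, with amortization.

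We obtain worst-case update time $r^2\eps^{-2}N^{o(1)}$, where $N=\max\{n,m,1/\eps\}$. The algorithm needs no preprocessing and no bound on the weights. A variant with only logarithmic overhead has update time $O(r^2\eps^{-4}\log^5N)$.

For unweighted hypergraphs we give a deterministic algorithm with worst-case update time $r\eps^{-1}N^{o(1)}$. Under the $k$-Cycle Hypothesis, this exponent of $\eps$ is optimal even on simple graphs.
\end{abstract}

\section{Introduction}
Let $G=(V,E,w)$ be a hypergraph with positive hyperedge weights. The \emph{density} of a nonempty set $S\subseteq V$ is $\rho_G(S)=w(E[S])/|S|$, where $E[S]$ consists of the hyperedges contained in $S$. The weighted densest subhypergraph (WDSH) problem asks for a set of maximum density. Its unweighted case is called UDSH.

In the \emph{dynamic} problem, $G$ starts without hyperedges, and each \emph{update} inserts or deletes one. We write $n=|V|$, and we let $m$ and $r$ be upper bounds on the number and the size of the hyperedges present at any time. For an accuracy parameter $0<\eps<1$, put $N=\max\{2,n,m,1/\eps\}$. We prove the following.

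\begin{theorem}[Informal]\label{thm:informal}
Dynamic WDSH has a randomized $(1+\eps)$-approximation algorithm with worst-case update time $r^2\eps^{-2}N^{o(1)}$. Dynamic UDSH has a deterministic one with worst-case update time $r\eps^{-1}N^{o(1)}$, and this exponent of $\eps$ is optimal under the $k$-Cycle Hypothesis.
\end{theorem}

\subsection{Perspective}
For constant $\eps$ and $r$, these problems have polylogarithmic update time. The known bounds, however, deteriorate quickly as $\eps$ shrinks. On a sparse graph, an update time of $\eps^{-7}$ is already no better than recomputing an exact solution when $\eps=n^{-1/7}$.

\mypar{Previous work}Hu, Wu and Chan~\cite{HWC17} gave a $(1+\eps)r^2$-approximation for dynamic UDSH. On unweighted graphs, Sawlani and Wang~\cite{SW20} achieved ratio $1+\eps$ with worst-case update time $O(\eps^{-6}\log^4n)$. Bera, Bhattacharya, Choudhari and Ghosh~\cite{BBCG22} extended this to weighted hypergraphs. Their algorithm is randomized and assumes an oblivious adversary. It has worst-case update time $O(r^2\eps^{-7}\log^3n\log^2m)$, and its preprocessing time is at least linear in the largest weight. They closed by asking for a better dependence on $\eps$.

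Subsequent progress concerned unweighted inputs. Chekuri and Quanrud~\cite{CQ22} obtained update time $O(\eps^{-6}\log^3n\log\log n)$ in the worst case and $O(\eps^{-4}\log^2n)$ amortized, with an extra factor $O(r^2)$ on hypergraphs; see also~\cite{CCH24}. They handle weights through the reduction of~\cite{BBCG22}. De Man, Dhulipala, Gowda and Wang~\cite{DDGW26} obtained amortized time $O(\eps^{-5}\log n)$ on graphs. Chen, Ma and Zhou~\cite{CMZ26} gave a practical algorithm whose cost is bounded in terms of the regions it searches. Polynomial conditional lower bounds for the exact problem appear in~\cite{HKNS15,HPS22}.

\mypar{Significance of our result}First, we know of no earlier algorithm for general inputs whose exponent of $1/\eps$ is below $4$, even with amortization on unweighted graphs. We obtain exponent $2$ with arbitrary weights and exponent $1$ without weights, both in the worst case. The latter settles the question of~\cite{BBCG22} for unweighted inputs, conditionally and up to $N^{o(1)}$ factors. It is also linear in $r$, the time needed to read an update.

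Second, the weighted bound comes from showing that \emph{high density makes accuracy free}. On unweighted hypergraphs of maximum density $\Omega(\eps^{-2}\log^5N)$, update time $rN^{o(1)}$ suffices. For graphs of density $\Omega(\eps^{-2}\log n)$, the bound of~\cite{CQ22} is $O(\eps^{-2}\log n)$ amortized.

Third, the factor $N^{o(1)}$ comes only from almost-linear-time flow algorithms, which are not practical. With push-relabel in their place, we get worst-case update times $O(r^2\eps^{-4}\log^5N)$ for WDSH and $O(r\eps^{-2}\log^4N)$ for UDSH. When $N$ is polynomial in $n$ and $m\ge n$, the first bound improves on~\cite{BBCG22} by a factor $\eps^{-3}$ at no other cost in time. For constant $\eps$ on unweighted graphs, \cite{CQ22,DDGW26} remain faster by logarithmic factors.

\subsection{An Overview of Our Techniques}
The proof has three steps. The last is the shortest and is presented first.

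{\bf Step I: The unweighted case.} As in~\cite{SW20,BBCG22}, each hyperedge distributes tokens among its vertices, and the maximum load bounds the density from above. Those algorithms keep every hyperedge locally balanced. We instead keep a load threshold, together with a dense \emph{witness} set that justifies it, as do~\cite{CMZ26}. Load above the threshold is removed by a flow computation, which may discard a few tokens of every hyperedge it visits. These discards pay for the search, so routing $F$ tokens explores only $O(F)$ incidences. We process updates in batches of geometrically increasing sizes, in the style of worst-case expander pruning~\cite{NSW17}. About $r/\eps$ tokens per hyperedge make the discards negligible, and each token costs $N^{o(1)}$ time.

{\bf Step II: High density.} If the density is about $\eps^{-2}$, sampling the hyperedges destroys the accuracy. It is safe, however, to sample the \emph{difference} between the load on a set and its number of induced hyperedges. For a nearly densest set, this difference is small once the loads are roughly balanced. We therefore run $O(\log N)$ stages. Each has about half the hyperedges and twice the accuracy of the previous one, so all stages cost the same. This is the principle of multilevel Monte Carlo~\cite{Gil08}, and it is related to sampling from residual graphs~\cite{KL15,GHRS25}.

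The difficulty is that every token moved in one stage adds sampling noise to the loads of all later stages. This noise can be much larger than the batch that caused it, and routing it as fresh load would be too slow. We make a small random reserve of hyperedges follow the earlier stage exactly. Each batch releases one slice of the reserve, and a cut argument shows that this slice can cancel nearly all of the noise.

{\bf Step III: Weights.} Following~\cite{MPP15,BBCG22}, we replace a weighted hyperedge by a random number of unweighted copies, at most about $r/\eps^2$. The resulting density is high enough for Step II.

\section{Preliminaries and Notations}
Hyperedges are nonempty and may be parallel. We write $\rho^*(G)$ for the maximum density and $x_+=\max\{x,0\}$. A function on vertices or hyperedges is extended to sets by summation. Arithmetic on a weight, including rounding its logarithm, takes constant time.

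An algorithm \emph{maintains a $(1+\eps)$-approximation} if, whenever $E\neq\emptyset$, it holds a number $\hat\rho$ and a list of vertices $S$ such that $\hat\rho$ and $\rho(S)$ both lie in $[\rho^*/(1+\eps),\rho^*]$. A max-density query then takes $O(1)$ time, and a densest-subset query takes $O(|S|)$ time.

For randomized algorithms, the update sequence is fixed in advance. The time bounds always hold. The answer at any given time is correct \emph{whp}, meaning with probability at least $1-N^{-a}$ for an arbitrarily large constant $a$. The letter $C$ denotes a sufficiently large integer constant, which may differ between sections.

We use the following consequence of Bernstein's inequality.
\begin{fact}\label{fact:bern}
Let $X$ be a sum of independent variables $X_e$ with $|X_e|\le M$ and $\sum_e\EE|X_e|\le\mu$. For $0<\gamma\le1$ and $z>0$, we have $|X-\EE X|\le\gamma\mu+2Mz/\gamma$ with probability at least $1-2e^{-z}$.
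\end{fact}
If there is one such sum for each nonempty $S\subseteq V$, then taking $z=\Theta(|S|\log N)$ makes all the bounds hold simultaneously whp.

A \emph{network} is a directed graph with arc capacities $u(a)$, in which each node $x$ has a supply $s(x)$ and a sink capacity $t(x)$. All finite values are nonnegative integers. A flow routes part of the supply to the sinks, and the unrouted amount is its \emph{leftover}. The \emph{deficiency} of a node set $R$ is
\[\dfc(R)=s(R)-t(R)-u(\text{arcs leaving }R).\]
By the max-flow min-cut theorem, the minimum leftover equals the maximum deficiency.

\begin{fact}[\cite{BCK23}]\label{fact:flow}
In a network of size $M$ with polynomially bounded supplies, an integral flow of minimum leftover and a set of maximum deficiency can be found deterministically in $M^{1+o(1)}$ time.
\end{fact}

\section{Reduction to the Unweighted Case}\label{sec:red}
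This section derives the main result from two theorems on UDSH.

\subsection{Weight Scaling}
Fix $\Lambda\ge C\eps^{-2}\log N$. For each integer $k$, let $\omega_k=2^k/(r\Lambda)$, and define an unweighted hypergraph $H_k$ as follows. For each hyperedge $e$ with
\[\eps2^k/(2rm)\le w_e\le2^k,\]
round $w_e/\omega_k$ up or down to an integer, independently at random and preserving its mean. Put that many copies of $e$ in $H_k$.

\begin{lemma}\label{lem:scale}
Let $w_{\max}$ be the largest current weight, and let $k=\lceil\log_2w_{\max}\rceil$. Then $\omega_k\le2\rho^*(G)/\Lambda$, and whp every nonempty $S$ satisfies $|\omega_k\rho_{H_k}(S)-\rho_G(S)|\le3\eps\rho^*(G)$.
\end{lemma}
\begin{proof}
Write $\rho^*=\rho^*(G)$. A heaviest hyperedge shows that $\rho^*\ge w_{\max}/r\ge2^k/(2r)$, which gives the first claim. No hyperedge is too heavy for $H_k$, and those that are too light have total weight at most $\eps\rho^*$. Apply Fact~\ref{fact:bern} to the rounded fractional parts, with $M=\omega_k$, $\mu=\rho^*|S|$ and $\gamma=\eps$. The rounding error in the weight of $E[S]$ is at most $\eps\rho^*|S|+O(\omega_k\eps^{-1}|S|\log N)\le2\eps\rho^*|S|$.
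\end{proof}

\subsection{Fully Dynamic Algorithm for WDSH using UDSH}
The next two theorems are proved in Sections~\ref{sec:udsh} and~\ref{sec:dense}. Neither algorithm needs preprocessing.

\begin{theorem}\label{thm:udsh}
A deterministic algorithm maintains a $(1+\eps)$-approximation for UDSH with worst-case update time $r\eps^{-1}N^{o(1)}$. Another does so with worst-case update time $O(r\eps^{-2}\log^4N)$.
\end{theorem}

\begin{theorem}\label{thm:dense}
There are a constant $C_0$ and a randomized algorithm for UDSH with worst-case update time $rN^{o(1)}$ and the following guarantee. At any time when $\rho^*\ge C_0\eps^{-2}\log^5N$, its answer is a $(1+\eps)$-approximation whp.
\end{theorem}

Assume $\eps\le1/14$. We use either Theorem~\ref{thm:dense} with $\Lambda=C\eps^{-2}\log^5N$, or the second algorithm of Theorem~\ref{thm:udsh} with $\Lambda=C\eps^{-2}\log N$. Each $H_k$ has $N^{O(1)}$ hyperedges, so passing to it changes $\log N$ by at most a constant factor.

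\mypar{Update processing}Keep the current weights in a search tree, and keep one instance of the UDSH algorithm for each nonempty $H_k$. When $e$ is inserted, draw its numbers of copies and insert them. When $e$ is deleted, delete the same copies.

\mypar{Query processing}After each update, take the answer $(\hat\rho,S)$ of the instance $k=\lceil\log_2w_{\max}\rceil$. Our answer is the value $\omega_k\hat\rho/(1+3\eps)$ and the set $S$.

\mypar{Correctness}By Lemma~\ref{lem:scale}, $\rho^*(H_k)\ge(1-3\eps)\Lambda/2\ge\Lambda/4$. So the density condition of Theorem~\ref{thm:dense} holds when we use that theorem. Both $\omega_k\hat\rho$ and $\omega_k\rho_{H_k}(S)$ lie between $(1-4\eps)\rho^*(G)$ and $(1+3\eps)\rho^*(G)$. Hence the returned value and $\rho_G(S)$ lie in $[(1-7\eps)\rho^*(G),\rho^*(G)]$. Running the algorithm with $\eps/14$ in place of $\eps$ gives ratio $1+\eps$.

\mypar{Runtime}A hyperedge is eligible for $O(\log N)$ values of $k$. Its total number of copies is at most $\sum_k(w_e/\omega_k+1)\le2r\Lambda+O(\log N)$. Thus one update causes $O(r\Lambda)$ unweighted updates. This proves the main result.

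\begin{theorem}[Formal version of the first part of Theorem~\ref{thm:informal}]\label{thm:main}
For every $0<\eps<1$, a randomized fully dynamic algorithm maintains a $(1+\eps)$-approximation for WDSH with worst-case update time $r^2\eps^{-2}N^{o(1)}$. Another does so with worst-case update time $O(r^2\eps^{-4}\log^5N)$. Both report the value in constant time and the set in time linear in its size. Neither needs preprocessing or a bound on the weights.
\end{theorem}

\section{Fully Dynamic Algorithm for UDSH}\label{sec:udsh}
We first show how to repair the loads after a batch of updates, and then how to schedule the batches.

\mypar{Tokens and loads}Each hyperedge $e$ owns $q(e)$ tokens. A \emph{placement} $y$ puts $y(e,v)\ge0$ of them on each $v\in e$, and the rest are \emph{discarded}. We write $y(e,S)=\sum_{v\in e\cap S}y(e,v)$.

Two further features are needed only in Section~\ref{sec:dense}. Each vertex has an integer \emph{offset} $b(v)$. Some hyperedges are \emph{pinned}, meaning that their tokens may not be touched, and the others are \emph{free}. Define
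\[\ld(v)=b(v)+\sum_{e\ni v}y(e,v),\qquad \pin(S)=\sum_{e\text{ pinned},\ e\not\subseteq S}y(e,S).\]
The \emph{overflow} at an integer threshold $c\ge0$ is $\sum_v(\ld(v)-c)_+$.

We store the vertices of nonzero load in balanced search trees, ordered by name and by load. For each $v$ we also store a tree of the hyperedges with $y(e,v)>0$, with subtree sizes. All trees are made persistent by path copying~\cite{DSST89}. An access or change takes $O(\log N)$ time and leaves older versions intact.

The following lemma is proved in Section~\ref{sec:local}.

\begin{lemma}[Rebalancing]\label{lem:rebalance}
Given $c$ and an integer $F\ge1$ that bounds the overflow at $c$, we can deterministically find one of the following.
\begin{itemize}
\item[(a)] A change to the placement of the free hyperedges, after which the overflow at $c$ is at most $F/2$. It alters $O(F)$ entries of $y$. It discards at most $2r$ tokens per hyperedge and at most $F$ in total. The increases of the loads sum to at most $F$.
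\item[(b)] A set $S$ with $b(S)+q(E[S])+\pin(S)\ge c|S|+F/4$.
\end{itemize}
This takes $F^{1+o(1)}\log N$ time. Alternatively, it takes $O(F(q_{\max}/r+\log N))$ time, where $q_{\max}=\max_eq(e)$.
\end{lemma}

\mypar{Repairing the loads}Along with the placement we keep a threshold $c$, initially $0$, and a \emph{witness} set, initially undefined. The procedure $\Settle(K)$ repeats the following \emph{round} while the overflow $F$ at $c$ exceeds $K$.

Call Lemma~\ref{lem:rebalance} with $c$ and $F$. On outcome (a), apply the change. On outcome (b), note that the threshold $c+F$ has no overflow and so trivially has outcome (a). By binary search, with $F$ and the placement fixed, find $c'\in(c,c+F]$ such that $c'-1$ gives (b) and $c'$ gives (a). No monotonicity is needed for this. Apply the change found for $c'$, set $c\leftarrow c'$, and make the set found for $c'-1$ the witness.

Each round at least halves the overflow. Summing over the rounds gives the following.

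\begin{lemma}\label{lem:settle}
Started with overflow $F>K$, the procedure $\Settle(K)$ runs at most $\lceil\log_2(F/K)\rceil$ rounds. Its cost is $O(\log 2F)$ times the bound of Lemma~\ref{lem:rebalance}. It alters $O(F)$ entries, discards at most $2F$ tokens, and increases the load of any vertex set by at most $2F$. If it raises the threshold, then the final threshold $c$ and witness $S$ satisfy
\begin{equation}\label{eq:witness}
b(S)+q(E[S])+\pin(S)\ge(c-1)|S|+K/4.
\end{equation}
\end{lemma}

\mypar{Scheduling the batches}\emph{Snapshot $t$} is the hypergraph after update $t$. We use \emph{levels} $\ell_0\le\ell\le L$, where $2^L\ge m$. For each positive multiple $t$ of $2^\ell$ we build a level-$\ell$ \emph{state}, which is a version of the data structure for snapshot $t$.

The state is built from its \emph{parent}. Let $t'$ be the largest multiple of $2^{\ell+1}$ with $t'\le t-2^{\ell+1}$. The parent is the level-$(\ell+1)$ state for snapshot $t'$, unless $\ell=L$ or $t'\le0$, in which case it is the empty state. The work is spread evenly over the updates $t,\dots,t+2^\ell-1$. The parent is therefore complete before this work starts. Queries are answered from the last completed state of level $\ell_0$. We call this state and its ancestors \emph{active}.

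\begin{lemma}\label{lem:schedule}
The snapshot of a level-$\ell$ state differs from that of its parent in at most $3\cdot2^\ell$ hyperedges. The snapshot of an active level-$\ell$ state is at most $3\cdot2^\ell$ updates old, and it is current if $\ell=0$. If every level-$\ell$ state is built in time $2^\ell\tau$, then the worst-case update time is $O((L+1)\tau)$.
\end{lemma}
\begin{proof}
We have $t-t'\in\{2\cdot2^\ell,3\cdot2^\ell\}$, and a level-$L$ snapshot has at most $2^L$ hyperedges. The active snapshot of level $\ell_0$ has age at most $2\cdot2^{\ell_0}-2$. Hence that of level $\ell$ has age at most $2\cdot2^{\ell_0}-2+\sum_{i=\ell_0}^{\ell-1}3\cdot2^i\le3\cdot2^\ell$. Finally, each level works on one state at a time.
\end{proof}

\mypar{Completing the algorithm}We now combine the two ingredients.

\begin{proof}[Proof of Theorem~\ref{thm:udsh}]
Give each hyperedge $B=Cr\lceil\eps^{-1}\log N\rceil$ tokens, with zero offsets and nothing pinned. Take $\ell_0=0$ and $L=\lceil\log_2m\rceil$. Put $K_0=1/2$, and $K_\ell=12B\cdot2^\ell$ for $\ell\ge1$.

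To build a level-$\ell$ state, start from the parent. Remove the deleted hyperedges, place all tokens of each new hyperedge on its first vertex, and run $\Settle(K_\ell)$. The answer consists of the value $(c-1)/B$ and the witness of the active level-$0$ state.

The overflow before $\Settle$ is at most $K_{\ell+1}+3B\cdot2^\ell=27B\cdot2^\ell$. By Lemmas~\ref{lem:settle} and~\ref{lem:schedule}, the update time is $BN^{o(1)}$ or $O(B(B/r+\log N)\log^2N)$. These are the claimed bounds.

There are at most two rounds at each positive level, and $O(\log B)$ at level $0$. So the active states use $Q=O(\log N+\log B)$ rounds in total. For large $C$ we have $2rQ+r\le\eps B/2$.

The level-$0$ state has no overflow, and it places at least $B-2rQ$ tokens of every current hyperedge. Counting the tokens on a densest set gives $c\ge(B-2rQ)\rho^*$. Since $\rho^*\ge1/r$,
\[\frac{c-1}{B}\ge\Big(1-\frac{2rQ+r}{B}\Big)\rho^*\ge\frac{\rho^*}{1+\eps}.\]
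In particular $c>0$, so there is a witness $S$. It was found when the threshold was last raised, say in the active state of level $\ell$. By \eqref{eq:witness}, that snapshot satisfies $B|E[S]|\ge(c-1)|S|+K_\ell/4$. By Lemma~\ref{lem:schedule}, later updates have decreased the left side by at most $K_\ell/4$. Thus the current density of $S$ is at least $(c-1)/B$.
\end{proof}

\section{Fully Dynamic Algorithm for UDSH at High Density}\label{sec:dense}
This section proves Theorem~\ref{thm:dense}. Let $J\ge2$ be the least integer with $\delta:=J2^{-J}\le\eps/8$, so that $2^J=O(\eps^{-1}\log N)$. We use the schedule of Section~\ref{sec:udsh} with $\ell_0=J$ and $L=\max\{J,\lceil\log_2m\rceil\}$. Set
\[B=8rJ(L+1),\qquad A=CB2^J(L+1)\lceil\log N\rceil,\qquad K_\ell=JA\,2^{\ell-J}.\]
Note that $K_\ell=r2^\ell\log^{O(1)}N$. For $0\le j<J$, set
\[\theta_j=2^{j-J}/100,\qquad \sigma_j=\theta_j/(L+1).\]
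Then $\sum_j\theta_j\le1/100$.

\subsection{The Algorithm}
\mypar{Random choices}When a hyperedge $e$ is inserted, we set $q_0(e)=B$ and do the following for $j=0,\dots,J-1$.
\begin{itemize}
\item With probability $\theta_j$, the hyperedge is \emph{reserved at $j$} and receives a uniformly random \emph{release level} $\lambda_j(e)\in\{0,\dots,L\}$. Otherwise $\lambda_j(e)=\infty$.
\item If $e$ is reserved at some $i\le j$, then $\xi_j(e)=0$. Otherwise $\xi_j(e)$ is uniform in $\{-1,1\}$.
\item We set $q_{j+1}(e)=(1-\xi_j(e))\,q_j(e)$.
\end{itemize}
We call $\lambda_j(e)$ and $\xi_j(e)$ the \emph{coins of index $j$}. They are shared by all states. Observe that $0\le q_j(e)\le2^jB$ and $\EE q_j(e)=B$.

\mypar{States}A state consists of \emph{stages} $j=0,\dots,J$. Stage $j$ has a placement $y_j$ of $q_j(e)$ tokens per hyperedge, a threshold $c_j$, and a witness. Its offsets are always kept equal to
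\[b_j(v)=\sum_{i<j}\sum_{e\ni v}\xi_i(e)\,y_i(e,v).\]
At level $\ell$, a hyperedge $e$ is pinned in stage $j$ if $\lambda_i(e)<\ell$ for some $i<j$. We order the hyperedges stored at a vertex by $\min_{i<j}\lambda_i(e)$, so the free ones can be counted and listed at any level. Every completed level-$\ell$ state will satisfy
\begin{equation}\label{eq:follow}
\lambda_i(e)<\ell\quad\Longrightarrow\quad y_j(e,\cdot)=y_i(e,\cdot)\ \text{ for all }j>i.
\end{equation}

\mypar{Building a level-$\ell$ state}Start from the parent. In every stage, remove the deleted hyperedges and place all tokens of each new hyperedge on its first vertex. Then do the following for $j=0,\dots,J$, omitting steps 3 and 4 when $j=J$.
\begin{enumerate}
\item Increase $c_j$ by $2jA$. If $j>0$ and $c_{j-1}>c_j$, replace the threshold and witness of stage $j$ by those of stage $j-1$.
\item Run $\Settle(K_\ell)$ on stage $j$. Let $F_j$ be the overflow before this call, and let $\Delta$ be the change it makes to $y_j$.
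\item For each $e$ with $\lambda_j(e)<\ell$, add $\Delta(e,\cdot)$ to its placement in every later stage. Steps 2 and 3 together change the load of $v$ in every later stage by
\[\nu(v)=\sum_{e\ni v}\chi(e)\Delta(e,v),\qquad\text{where }\ \chi(e)=\xi_j(e)+\one[\lambda_j(e)<\ell].\]
\item Form a network on the vertices and hyperedges touched by $\Delta$, keeping only the hyperedges with $\lambda_j(e)=\ell$. If $\Delta(e,v)<0$, add an arc $v\to e$ of capacity $-\Delta(e,v)$. If $\Delta(e,v)>0$, add an arc $e\to v$ of capacity $\Delta(e,v)$. Vertex $v$ has supply $(\nu(v)-2A)_+$ and sink capacity $(2A-\nu(v))_+$, while hyperedges have neither. Find a flow of minimum leftover by Fact~\ref{fact:flow}, and move tokens along it in every later stage.
\end{enumerate}

We check that steps 3 and 4 are legal. Suppose $\lambda_j(e)\le\ell$. In the parent, $e$ has the same placement in stages $j,\dots,J$, by \eqref{eq:follow} at level $\ell+1$. The same holds if $e$ is new. Iterations before $j$ treat these stages identically, so their placements still agree just before step 2. Hence the tokens to be moved are present. Also $\xi_{i}(e)=0$ for all $i\ge j$, so moving them changes no offset.

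If $\lambda_j(e)<\ell$, step 3 restores the agreement. Later iterations leave $e$ alone because it is pinned. This proves \eqref{eq:follow}.

Stage $j$ is not modified after its own step 2. A completed state therefore has $c_0\le\dots\le c_J$, and overflow at most $K_\ell$ in every stage.

\subsection{Runtime}
For the analysis, we let every construction run to completion. Deadlines are imposed at the end of the section.

In every state, the placement $y_j$ and the change $\Delta$ made to it are determined by the updates and the coins of index less than $j$. Given those coins, the coins of index $j$ are independent across hyperedges, and $\EE\xi_j(e)=0$. This lets us use the following bound.

\begin{lemma}\label{lem:conc}
Fix $j<J$ and the coins of index less than $j$. Let $a_e(S)$ be fixed numbers with $|a_e(S)|\le2^jB$. Let $X(e)\in[-1,1]$ be a function of the coins of index $j$ of $e$. Then whp every nonempty $S$ satisfies
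\[\Big|\sum_e\big(X(e)-\EE X(e)\big)a_e(S)\Big|\le\frac{\sigma_j}4\sum_e|a_e(S)|+A|S|.\]
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:bern} with $M=2^jB$ and $\gamma=\sigma_j/4$. Then $M/\gamma=400B2^J(L+1)$.
\end{proof}

The next lemma says that the released hyperedges cancel nearly all of the noise $\nu$.

\begin{lemma}\label{lem:noise}
For any fixed state and $j<J$, the leftover in step 4 is at most $4\theta_jF_j$ whp.
\end{lemma}
\begin{proof}
Drop the index $j$. For a vertex set $S$, put
\[\kappa_e(S)=\min\Big\{\sum_{v\in e\cap S}(-\Delta(e,v))_+,\ \sum_{v\in e\setminus S}(\Delta(e,v))_+\Big\}.\]
Among the node sets whose vertex part is $S$, the largest deficiency is
\begin{equation}\label{eq:defi}
\nu(S)-2A|S|-\sum_{e:\,\lambda(e)=\ell}\kappa_e(S).
\end{equation}
It suffices to bound this for every nonempty $S$.

Let $P=\sum_e(\Delta(e,S))_+$ and $M=\sum_e(-\Delta(e,S))_+$. Step 2 changes the load of $S$ by $P-M$, so $P-M\le2F$ by Lemma~\ref{lem:settle}. We have $\EE\chi(e)=\ell\sigma\in[0,\theta]$ for every $e$. Lemma~\ref{lem:conc} therefore gives
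\[\nu(S)\le\ell\sigma(P-M)+\tfrac\sigma4(P+M)+A|S|\le2\theta F+\tfrac\sigma2M+\tfrac\sigma2F+A|S|.\]
If step 2 discards $x_e$ tokens of $e$, then $\Delta(e,V\setminus S)=-\Delta(e,S)-x_e$. Hence $\kappa_e(S)\ge(-\Delta(e,S))_+-x_e$, and so $\sum_e\kappa_e(S)\ge M-2F$. Since $\Pr[\lambda(e)=\ell]=\sigma$, Lemma~\ref{lem:conc} gives
\[\sum_{e:\,\lambda(e)=\ell}\kappa_e(S)\ge\tfrac\sigma2\sum_e\kappa_e(S)-A|S|\ge\tfrac\sigma2M-\sigma F-A|S|.\]
The terms in $M$ and $A$ cancel in \eqref{eq:defi}. What remains is at most $2\theta F+\frac32\sigma F\le4\theta F$.
\end{proof}

\begin{lemma}\label{lem:time}
For any fixed level-$\ell$ state, whp $F_j\le4K_\ell$ for all $j$. In that case each call to $\Settle$ runs at most two rounds, and the state is built in time $r2^\ell N^{o(1)}$.
\end{lemma}
\begin{proof}
Inserting or deleting $e$ changes the loads of any one stage by at most $\sum_iq_i(e)$ in total. The batch has at most $3\cdot2^\ell$ hyperedges. By Fact~\ref{fact:bern}, whp it changes the loads of each stage by at most
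\[(J+1)\big(6B2^\ell+O(B2^J\log N)\big)\le K_\ell.\]
Iteration $i<j$ increases each load of stage $j$ by at most $2A$, apart from an excess whose total is the leftover of its step 4. Step 1 of iteration $j$ compensates for the terms $2A$. The parent has overflow at most $2K_\ell$. By Lemma~\ref{lem:noise} and induction on $j$,
\[F_j\le2K_\ell+K_\ell+\sum_{i<j}4\theta_i\cdot4K_\ell\le4K_\ell.\]
Step 2 thus takes $K_\ell N^{o(1)}$ time and alters $O(K_\ell)$ entries. The network of step 4 has size $O(K_\ell)$, and each altered entry affects at most $J$ later stages.
\end{proof}

\subsection{Correctness}
\begin{lemma}\label{lem:accuracy}
Fix a level-$\ell$ state, and let $E$ be the hyperedge set of its snapshot. Whp the following hold.
\begin{itemize}
\item[(i)] If step 2 raises $c_j$ and ends with witness $S$, then $(1+\delta)B|E[S]|\ge(c_j-8JA)|S|+K_\ell/5$.
\item[(ii)] Every $S\subseteq V$ satisfies $(1-\delta)B|E[S]|\le(c_J+3JA)|S|+K_\ell$.
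\end{itemize}
\end{lemma}
\begin{proof}
The estimates below hold whp for all nonempty $S$ at once. We omit $S$ from the notation and write
\[g_i=b_i(S)+q_i(E[S]),\qquad\cut_i=\sum_{e\not\subseteq S}y_i(e,S),\qquad\lost_i=\sum_{e\subseteq S}\big(q_i(e)-y_i(e,S)\big).\]
Thus $g_0=B|E[S]|$. The load of $S$ in stage $i$ is
\begin{equation}\label{eq:load}
g_i+\cut_i-\lost_i\le c_i|S|+K_\ell.
\end{equation}

\emph{Discarded tokens.} At each level, the discards of $e$ in stage $i$ come from a single call to $\Settle$. This is the call in stage $i$ if $e$ is free there, and otherwise the call in the last stage where $e$ is free. Apply Lemma~\ref{lem:time} to the state and its ancestors. It shows that $e$ has lost at most $4r(L+1)=B/(2J)$ tokens in stage $i$.

Considering the first index at which $e$ is reserved, we get
\[\Pr[q_i(e)>0]\le2^{-i}+\sum_{h<i}2^{-h}\theta_h\le J2^{-i}.\]
By Fact~\ref{fact:bern}, at most $2J2^{-i}|E[S]|+O(|S|\log N)$ hyperedges of $E[S]$ own tokens in stage $i$. Hence
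\begin{equation}\label{eq:lost}
\lost_i\le2^{-i}g_0+A|S|.
\end{equation}

\emph{Sampling error.} Put $Z_j=\sum_{i<j}\big(\theta_i(\cut_i+\lost_i)+A|S|\big)$. The definitions of $b_{i+1}$ and $q_{i+1}$ give
\[g_{i+1}-g_i=\sum_e\xi_i(e)\big(y_i(e,S)-q_i(e)\one[e\subseteq S]\big).\]
The absolute values of the coefficients of the $\xi_i(e)$ sum to $\cut_i+\lost_i$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:err}
|g_i-g_0|\le Z_j\qquad\text{for all }i\le j.
\end{equation}
By \eqref{eq:follow} and Lemma~\ref{lem:conc}, the pinned hyperedges of stage $j$ satisfy
\begin{equation}\label{eq:pin}
\pin_j(S)\le\sum_{i<j}\sum_{e\not\subseteq S}\one[\lambda_i(e)<\ell]\,y_i(e,S)\le\sum_{i<j}\big(2\theta_i\cut_i+A|S|\big)\le2Z_j.
\end{equation}

Let $c$ be any number with $c\ge c_i$ for all $i<j$, and put $\Gamma=c|S|+K_\ell-g_0$. For $i<j$, the inequalities \eqref{eq:load}--\eqref{eq:err} give
\[\cut_i+\lost_i\le\Gamma_++Z_j+2^{1-i}g_0+2A|S|.\]
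Multiply by $\theta_i$ and sum, using $\sum_i\theta_i\le1/100$ and $\sum_i\theta_i2^{-i}\le\delta/100$. Solving for $Z_j$ yields
\begin{equation}\label{eq:Z}
Z_j\le\Gamma_+/99+\delta g_0/49+2JA|S|.
\end{equation}

\emph{Proof of (i).} Take $c=c_j-1$. This is allowed because step 2 raised a threshold that was already at least every earlier one. The quantities $g_j$ and $\pin_j(S)$ do not change during or after step 2. So \eqref{eq:witness}, \eqref{eq:err} and \eqref{eq:pin} give $g_0+3Z_j\ge c|S|+K_\ell/4$, that is, $\Gamma\le3Z_j+\frac34K_\ell$. If $\Gamma\ge0$, then \eqref{eq:Z} implies
\[\Gamma\le\tfrac45K_\ell+\delta g_0+7JA|S|.\]
This also holds trivially if $\Gamma<0$. Rearranging gives (i).

\emph{Proof of (ii).} Take $j=J$ and $c=c_J$. If $\Gamma\ge0$, there is nothing to prove. Otherwise \eqref{eq:load}--\eqref{eq:err} and \eqref{eq:Z} give
\[-\Gamma\le Z_J+\lost_J\le\delta g_0+3JA|S|,\]
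which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Allow each state the time in Lemma~\ref{lem:time}. If a state misses its deadline, abandon it and its descendants, and answer arbitrarily while it is active. The worst-case update time is then $rN^{o(1)}$. The answer at a given time depends only on the at most $L+1$ active states. Whp they all finish in time and satisfy Lemma~\ref{lem:accuracy}.

Let $W=10JA(L+1)$. We answer with the witness $S$ of stage $J$ in the active level-$J$ state, and with the value
\[\hat\rho=\frac{c_J-W}{(1+\delta)B}.\]

Apply Lemma~\ref{lem:accuracy}(ii) to a current densest set. The snapshot is at most $3\cdot2^J\le A/B$ updates old, and $K_J=JA$. So $c_J\ge(1-\delta)B\rho^*-W$, and therefore $\hat\rho\ge(1-2\delta)\rho^*-2W/B$. We have $W/B=O(\eps^{-1}\log^5N)$. For large $C_0$, the density assumption gives $\hat\rho\ge(1-\eps/2)\rho^*\ge\rho^*/(1+\eps)$. In particular, $c_J>W$.

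A threshold is always copied together with its witness. While the witness stays the same, the threshold grows by at most $2JA$ per level. Since $c_J>W$, the witness $S$ exists. It was found in an active state, say of level $\ell$, with a threshold of at least $c_J-2JA(L+1)$. Since then, $(1+\delta)B|E[S]|$ has dropped by at most $6B2^\ell\le K_\ell/5$. By Lemma~\ref{lem:accuracy}(i), the current density satisfies $(1+\delta)B\rho(S)\ge c_J-W$. Thus $\hat\rho\le\rho(S)\le\rho^*$.
\end{proof}

\section{Local Rebalancing}\label{sec:local}
It remains to prove Lemma~\ref{lem:rebalance}. We reduce it to a flow problem in which every node can absorb as much as its out-degree. This is the usual setting of local flow algorithms~\cite{OZ14,HRW17}.

\subsection{The Network}
The nodes are the vertices and the free hyperedges. For each free $e$ and each $v\in e$, there is an arc $e\to v$ of infinite capacity. If $y(e,v)\ge1$, there is also an arc $v\to e$ of capacity $y(e,v)-1$. Let $d(x)$ be the out-degree of node $x$, counting arcs of capacity zero. Set
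\[s(v)=(\ld(v)-c)_+,\qquad t(v)=d(v)+(c-\ld(v))_+,\qquad s(e)=0,\qquad t(e)=r.\]
The total supply is at most $F$, and $t(x)\ge d(x)$ for every node. We never build this network in full. Reading one node or arc takes $O(\log N)$ time.

\mypar{A flow gives outcome (a)}Take an integral flow with leftover at most $F/2$ that uses $O(F)$ arcs. Move the tokens along it, and discard those absorbed at hyperedge nodes. If a vertex $v$ absorbs $z$ units, discard one token at $v$ from each of $\min\{z,d(v)\}$ distinct out-neighbours of $v$. These tokens exist because the arc capacities are $y(e,v)-1$.

The new load of $v$ is at most $c$ plus the leftover at $v$. Each hyperedge loses at most $r+|e|\le2r$ tokens. Every discard and every unit of load increase is accounted for by a unit of supply. So (a) holds.

The same argument applies if leftover units have stopped at nodes other than their origin. We first move those at a hyperedge node to one of its vertices.

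\mypar{A deficient set gives outcome (b)}Let $\dfc(R)\ge F/4$, and let $S=R\cap V$. No infinite arc leaves $R$, so no hyperedge $e\not\subseteq S$ belongs to $R$. Put $Y=\sum_{e\text{ free},\,e\not\subseteq S}y(e,S)$. The arcs leaving $R$ have capacity at least $Y-d(S)$. Hence
\[\dfc(R)\le\ld(S)-c|S|-Y\le b(S)+q(E[S])+\pin(S)-c|S|.\]

We now give two ways to find such a flow or such a set.

\subsection{Push-Relabel}
Give the nodes heights in $\{0,\dots,H\}$, initially $0$, where $H=\lceil8q_{\max}/r\rceil+2$. Process the supply one unit at a time. A unit at node $x$ follows the first applicable rule:
\begin{itemize}
\item If the sink of $x$ is not full, the unit is absorbed.
\item If $x$ has height $H$, the unit stops and counts as leftover.
\item If a residual arc leads to a node whose height is smaller by one, the unit crosses it.
\item Otherwise, the height of $x$ increases by one.
\end{itemize}
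No residual arc descends by more than one, and every node of positive height has a full sink.

Nodes with full sinks have total out-degree at most $F$. So only $O(F)$ nodes and arcs are read, and the heights increase $O(FH)$ times. Every move takes a unit down by one, so there are $O(FH)$ moves. With the usual current-arc pointers, the time is $O(F(H+\log N))$.

Suppose that the leftover exceeds $F/2$. For $3\le i\le H$, let $R_i$ consist of the hyperedges of height at least $i$ and the vertices of height at least $i-1$. A residual arc leaving $R_i$ must enter a hyperedge of height $i-1$ or $i-2$. At most $F/r$ hyperedges have positive height, and the residual capacity entering each is at most $q_{\max}$. By averaging, some $R_i$ has outgoing residual capacity at most $2Fq_{\max}/(r(H-2))\le F/4$.

All sinks in $R_i$ are full, and all the leftover lies in $R_i$. Therefore $\dfc(R_i)$ equals the leftover minus the outgoing residual capacity, which is at least $F/4$. This proves the second time bound of Lemma~\ref{lem:rebalance}.

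\subsection{An Interior Point Method}
For the first time bound, we adapt the interior point method of~\cite{CKL22}, in the incremental form of~\cite{BLS23,CKL24}. We reveal the arcs of a node only after it has absorbed enough flow to pay for them.

We use the min-ratio cycle solver of Chen, Kyng, Liu, Meierhans and Probst Gutenberg as a black box. Below, its quality parameter is $\kappa$, its step size is $\kappa\eta$, and its accuracy is $\eta$. For lengths $l$, write $\|\Delta\|_l=\sum_al_a|\Delta_a|$.

\begin{fact}[{\cite[Section 3]{CKL24}}]\label{fact:solver}
For graphs with at most $M$ nodes and arcs, there are $\kappa=M^{-o(1)}\le1$ and a deterministic data structure as follows. It takes a parameter $\eta>0$. Each arc has a length $\bar l_a>0$ and a gradient $\bar g_a$, where $\bar l_a$, $1/\bar l_a$, $|\bar g_a|$ and $1/\eta$ are polynomially bounded. It maintains a circulation $f$, initially zero, under two operations.
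\begin{itemize}
\item \emph{Insert} adds an arc with zero flow.
\item \emph{Step} has two possible outcomes. It may certify that no nonzero circulation $\Delta$ has $\bar g\cdot\Delta\le-\frac12\|\Delta\|_{\bar l}$. Otherwise it adds to $f$ a circulation $\Delta$ with $\bar g\cdot\Delta=-\kappa\eta$ and $\|\Delta\|_{\bar l}\le\eta$, and it reports some arcs with their flows. The lengths and gradients of the reported arcs may then be reset.
\end{itemize}
Between operations, $\bar l_a|f_a-\bar f_a|\le\eta$, where $\bar f_a$ is the flow on $a$ when it was last reported or inserted. A sequence with $T$ steps reports $O(T)$ arcs and takes $(M+T)M^{o(1)}$ time.
\end{fact}

\mypar{Setup}Truncate each arc capacity to $F$, and each sink capacity to $\max\{F,d(x)\}$. A set with positive deficiency after truncation involves no truncated value, so it has the same deficiency in the original network.

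Add a root $o$, a \emph{source arc} $o\to x$ of capacity $s(x)$ whenever $s(x)>0$, and a \emph{sink arc} $x\to o$ of capacity $t(x)$. Flows become circulations. Let $\val(f)$ be the total flow on the source arcs.

Initially, the nodes with positive supply are \emph{seen}. A seen node $x$ is \emph{closed} until the value $\bar f$ on its sink arc reaches $d(x)/2$. It then becomes \emph{open} for good, and its out-neighbours become seen. In particular, a node with $d(x)=0$ opens as soon as it is seen. The \emph{revealed graph} consists of the source arcs, the sink arcs of seen nodes, and the out-arcs of open nodes.

Let $\beta=1/1000$. Every revealed arc, except the sink arc of a closed node, is \emph{guarded} by an interval. For the sink arc of an open node $x$, the interval is $(d(x)/4-\beta,\ t(x)+\beta)$. For any other guarded arc it is $(-\beta,\ u(a)+\beta)$. The distances from $f_a$ to the two ends are the \emph{slacks} of $a$. Define
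\[\psi(z)=z^{-\beta}+\ln(10F/z),\qquad h(z)=-\psi'(z)=\beta z^{-1-\beta}+1/z,\]
\[\Psi(f)=\sum_{\text{slacks }z}\psi(z),\qquad\Phi(f)=\Psi(f)-\mu\val(f),\qquad\text{where }\mu=1000\,\psi(\beta).\]
Let $g=\nabla\Phi$. A guarded arc with slacks $z,z'$ has length $l_a=h(z)+h(z')$. An unguarded arc has length $1$ and gradient $0$.

We run Fact~\ref{fact:solver} on the revealed graph with $M=O(F)$ and $\eta=\kappa/100$, where $\bar l$ and $\bar g$ are the values of $l$ and $g$ at $\bar f$. We take steps, opening nodes as prescribed, until a certificate is returned.

\mypar{Each step makes progress}We have $\psi''(z)\le2h(z)/z\le2h(z)^2$. So, as functions of $f_a$, both $l_a$ and $g_a$ have derivative at most $2l_a^2$ in absolute value. In particular, $1/l_a$ is $2$-Lipschitz. Also, each slack is at least $1/l_a$.

Throughout a step, $|f_a-\bar f_a|\le2\eta/\bar l_a$. Hence $f_a$ stays inside its interval, and
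\begin{equation}\label{eq:stable}
|\bar l_a/l_a-1|\le4\eta,\qquad|g_a-\bar g_a|\le5\eta\,\bar l_a.
\end{equation}
The step therefore changes $\Phi$ by at most $-\kappa\eta+5\eta^2\le-\kappa\eta/2$.

When a node with $d(x)\ge1$ opens, its sink arc carries between $d(x)/2$ and $d(x)/2+2\eta$. Newly revealed arcs carry no flow. So every arc has slacks at least $\beta$ at the moment it becomes guarded.

\mypar{The revealed graph is small}Let $D$ be the total out-degree of the open nodes. At most $2F+2D$ arcs are revealed. The only revealed arcs that enter the set of open nodes are source arcs. Flow conservation on this set, together with the intervals, gives
\[D/4\le F+\beta(2F+2D).\]
Thus $D\le5F$, and at most $12F$ arcs are ever revealed.

All slacks are therefore less than $10F$, so every term of $\Psi$ is positive. Guarding new arcs increases $\Phi$ by at most $24F\psi(\beta)\le\mu F/2$ in total. Since $\val(f)\le(1+\beta)F$, we always have
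\[\Phi\ge-2\mu F\qquad\text{and}\qquad\Psi\le2\mu F.\]
The second bound keeps the slacks inverse-polynomially large, as Fact~\ref{fact:solver} requires. The first limits the number of steps to $O(\mu F/\kappa^2)$. The total time is $F^{1+o(1)}$, plus $O(F)$ accesses to the network.

\mypar{Termination}Consider the revealed graph with its capacities, ignoring the intervals, and let $v^-$ be its maximum flow value. Let $v^+$ be the same quantity when the sink arcs of closed nodes have infinite capacity.

The final $f$ violates the bounds of a guarded arc by at most $\beta$. It does not exceed the capacity of any unguarded arc. Evaluating $f$ across a minimum cut gives
\[\val(f)\le v^-+12\beta F\le v^-+F/8.\]

We claim that $v^+\le\val(f)+F/8$. Suppose not, and let $f^+$ attain $v^+$. Decompose $f^+-f$ into simple cycles that agree with it in sign on every arc. Keep only the cycles that use both a source arc and a sink arc in the forward direction. The other cycles have nonpositive value. So we can scale down the sum of the kept cycles to get a circulation $\Delta$ with $\val(\Delta)=F/8$.

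On each arc, $f+\Delta$ lies between $f$ and $f^+$, and $\Delta\ge0$ on sink arcs. Hence adding $\Delta$ changes each slack $z$ by some $\zeta\ge-z$. For such a change,
\[\psi'(z)\zeta+h(z)|\zeta|\le2zh(z)\le2\beta\psi(z)+2.\]
There are at most $24F$ slacks, and $\Delta$ puts at most $F/8$ on the unguarded arcs. Summing,
\[g\cdot\Delta+\|\Delta\|_l\le-\mu F/8+4\beta\mu F+48F+F/8<0.\]
By \eqref{eq:stable}, this gives $\bar g\cdot\Delta\le-\frac12\|\Delta\|_{\bar l}$, which contradicts the certificate. The claim follows, and so $v^+\le v^-+F/4$.

Solve both revealed problems by Fact~\ref{fact:flow}. If the flow of value $v^-$ has leftover at most $F/2$, return it. Otherwise the problem with infinite sinks has a set of deficiency greater than $F/4$. This set contains only open nodes, so all its out-arcs are revealed, and its deficiency is the same in the full network. This completes the proof of Lemma~\ref{lem:rebalance}. \qed

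\section{A Matching Lower Bound for UDSH}
The $k$-Cycle Hypothesis~\cite{AHR19} states that for every $\gamma>0$ there is a $k$ such that no randomized $O(m^{2-\gamma})$-time algorithm detects a directed $k$-cycle in graphs with $m$ arcs. The reduction below is in the spirit of those for the exact problem~\cite{HKNS15,HPS22}.

\begin{theorem}\label{thm:lower}
Let $0<\gamma<1$. Suppose that a $(1+\eps)$-approximation to the maximum density of an unweighted simple graph can be maintained with initialization time $N^{1+o(1)}$ and amortized update and query time $\eps^{-1+\gamma}N^{o(1)}$. Then $O(m)$ reachability queries in an acyclic digraph with $m$ arcs can be answered in total time $m^{2-\gamma+o(1)}$. In particular, the $k$-Cycle Hypothesis is false.
\end{theorem}
\begin{proof}
Replace the out-arcs of each vertex by a binary tree, so that all out-degrees are at most $2$. Add a \emph{core} $K_7$, oriented with all out-degrees equal to $3$. From every other vertex, add arcs to distinct core vertices until its out-degree is $3$. Each such vertex receives at least one new arc. Insert the underlying simple graph, which has $n=O(m)$ vertices, and set $\eps=1/(4n)$.

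To test whether $x$ reaches $x'\ne x$, add a new arc from $x$ to the core, and delete an arc from $x'$ to the core. If there is a path from $x$ to $x'$, reversing it makes all out-degrees $3$, so $\rho^*\le3$. If there is none, the set $R$ of vertices reachable from $x$ induces $3|R|+1$ edges, so $\rho^*\ge3+1/n>3(1+\eps)$. One query distinguishes the two cases, and we then undo the two updates. In total we perform $O(m)$ operations.

For the last claim, use colour-coding~\cite{AYZ95}. Colour the vertices of a digraph at random with $0,\dots,k-1$, and keep only the arcs that increase the colour by one modulo $k$. A given $k$-cycle survives with probability at least $k^{-k}$. Split each vertex of colour $0$ into a copy with its out-arcs and a copy with its in-arcs. The result is acyclic, and a $k$-cycle survives exactly when some first copy reaches its own second copy.
\end{proof}

\section{Conclusions}
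We have lowered the dependence on the accuracy in dynamic WDSH from $\eps^{-7}$ to $\eps^{-2}$, up to $N^{o(1)}$ factors and with worst-case guarantees. For UDSH we reach $\eps^{-1}$ deterministically, which is optimal under the $k$-Cycle Hypothesis.

For arbitrary weights, we have not closed the gap between $\eps^{-1}$ and $\eps^{-2}$. There is a concrete obstacle to lowering the upper bound. Store $m$ hyperedges of weight $1$ on $r$ vertices, and insert a query set $U$ with weight $2rm$. Then $U$ is a densest set, so a $(1+\eps)$-approximation reveals the fraction of stored hyperedges inside $U$ up to an error of $3r\eps$. An update time of $\mathrm{poly}(r)\,\eps^{-2+\gamma}N^{o(1)}$ would therefore beat random sampling on this counting problem. We know neither how to do so nor a standard hypothesis that forbids it. It also remains open whether Theorem~\ref{thm:main} can be achieved against an adaptive adversary.

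\end{document}
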